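\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}[lem]{Theorem}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}

\title{The Heun Hamiltonian and Its Hilbert--Schmidt Operator:\\ Spectral Invariance from the Root Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Heun Hamiltonian $H(g)$ is a Schr\"odinger operator with an elliptic potential and four couplings. Ruijsenaars proved that its eigenvectors are the singular vectors of an explicit Hilbert--Schmidt operator $\cI(g)$, and deduced that its spectrum has an $S_4$ symmetry. We give a short proof of both results on their full parameter ranges. A real number is an eigenvalue exactly when a certain Taylor series has radius of convergence greater than one, and the root test shows that this condition has the symmetry. The transposed recurrence for the Taylor coefficients then yields the singular value decomposition, signs included. As a supplement, we show that the singular values decrease strictly with the energy, which was left open in Ruijsenaars' paper.
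\end{abstract}

\section{Introduction}

In \cite{R}, Ruijsenaars found an unexpected spectral symmetry of the Heun Hamiltonian by studying an associated integral operator. This paper derives the symmetry, and the relation between the two operators, from one three-term recurrence.

The Hamiltonian is
\begin{gather}
H(g)\equiv-\frac{d^2}{dx^2}+\sum_{t=0}^3g_t(g_t-1)\wp(x+\omega_t),\qquad
g\in\tilde\Pi\equiv\{g\in\R^4\mid g_0,g_1>-1/2\}.
\end{gather}
Here $\wp$ has half-periods $\omega_1=\pi/2r$ and $\omega_2=i\alpha/2$ with $r,\alpha>0$, while $\omega_0=0$ and $\omega_3=-\omega_1-\omega_2$. As an operator on $\cH\equiv L^2([0,\omega_1],dx)$, it is the closure of this differential expression on
\begin{gather}\label{dom}
D(g_0,g_1)\equiv(\sin rx)^{g_0}(\cos rx)^{g_1}\cD,\qquad
\cD\equiv\{d\in C^2([0,\omega_1])\mid d'(0)=d'(\omega_1)=0\}.
\end{gather}
This space does not change when the prefactor is multiplied by a smooth positive function that is even about both endpoints. In particular, it equals the domain chosen in \cite{R}.

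The symmetry is expressed in the couplings
\begin{gather}\label{c}
c_0\equiv g_0+g_3-1,\qquad c_1\equiv g_1+g_2-1,\qquad c_2\equiv g_1-g_2,\qquad c_3\equiv g_0-g_3.
\end{gather}
Interchanging $c_2$ and $c_3$ preserves $s_g\equiv\frac12\sum_tg_t$ and sends $g$ to
\[
g'\equiv g-\tfrac12(g_0-g_1+g_2-g_3)(1,-1,1,-1).
\]
The two relevant parameter sets are
\[
\Pi_r\equiv\{g\in\tilde\Pi\mid g'\in\tilde\Pi,\ s_g>0\},\qquad
\Pi_G\equiv\{g\in\Pi_r\mid g_0+g_1+2>g_2+g_3\}.
\]
For $g\in\Pi_r$, let $\cI(g)$ be the integral operator on $\cH$ with kernel
\begin{gather}\label{Psi}
\Psi(g;x,y)\equiv w(g;x)^{1/2}\,[R(x+y)R(x-y)]^{-s_g}\,w(g';y)^{1/2},
\end{gather}
where
\begin{gather*}
R(x)\equiv\prod_{l=0}^\infty\big(1-e^{-(2l+1)r\alpha+2irx}\big)\big(1-e^{-(2l+1)r\alpha-2irx}\big),\\
w(g;x)^{1/2}\equiv|R(x+\omega_2)|^{g_0}|R(x+\omega_3)|^{g_1}R(x)^{g_2}R(x+\omega_1)^{g_3}.
\end{gather*}

The main results of \cite{R} (Theorems 2.4, 2.6 and 3.1 there) are as follows. For $g\in\Pi_r$, the operators $H(g)$ and $H(g')$ are self-adjoint and have the same spectrum, consisting of simple eigenvalues $E_0<E_1<\cdots$. Their orthonormal eigenvectors, taken positive for small $x>0$, satisfy
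\begin{gather}\label{svd}
\cI(g)=\sum_{m=0}^\infty\mu_m\,e_m(g)\otimes e_m(g'),\qquad \mu_m>0,\qquad\sum_{m=0}^\infty\mu_m^2<\infty.
\end{gather}
Finally, the group $S_4$ permuting $c_0,\dots,c_3$ leaves $\Pi_G$ invariant, and
\begin{gather}\label{S4}
\sigma(H(\tau g))=\sigma(H(g)),\qquad g\in\Pi_G,\quad\tau\in S_4.
\end{gather}

The proof in \cite{R} starts from the identity $(H(g;x)-H(g';y))\Psi=0$, taken from an earlier paper. It also needs an injectivity lemma for $\cI(g)$ and an intertwining relation for resolvents. The signs in \eqref{svd} are fixed by deforming $g$ to a case that can be handled by contour integration. Related symmetries have since been obtained in other ways. Takemura \cite{T} follows the monodromy through the Euler transformation of Kazakov and Slavyanov \cite{KS}. Casals and Teixeira da Costa \cite{CT} treat the Heun boundary value problem of Kerr--de Sitter black holes and its confluent limit. They expand in hypergeometric polynomials or Jaff\'e series, and reduce the eigenvalue condition to a continued fraction with symmetric coefficients. Hollands, Ishibashi and Zahn \cite{HIZ} use symmetries of Painlev\'e VI.

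Of these arguments, the one in \cite{CT} is closest to ours, since it also reads the symmetry off a recurrence. We use the plain Taylor series instead, and need no theory of continued fractions or minimal solutions. The algebraic fact behind our proof is due to Valent: after rescaling, the recurrence for the Taylor coefficients of a Heun function is symmetric in three of its parameters. He used this to derive integral transforms, see \cite[Section 3]{V2} and also \cite{V1}. It is likewise known that the growth of Taylor coefficients encodes the connection problem \cite{SS,LN}, but we only need the radius of convergence. Our contribution is to show that these elementary facts suffice for the Hilbert space theorem, and that the transposed recurrence gives \eqref{svd} without any of the four steps of \cite{R} just listed.

Section~2 contains the recurrence, the eigenvalue criterion (Theorem~\ref{crit}) and the proof of \eqref{svd} (Theorem~\ref{thmsvd}). It ends with a supplement, Theorem~\ref{order}, which shows that $\mu_0>\mu_1>\cdots$ and so answers the question at the end of \cite[Section 2]{R}. Section~3 deduces \eqref{S4} from Theorem~\ref{crit} alone, so it can be read directly after that theorem. Section~4 illustrates the formulas. Appendix~A proves a routine self-adjointness lemma and the supplement. No result of \cite{R} is assumed. For standard formulas on elliptic and theta functions we refer to \cite[Chapters 21 and 22]{WW}.

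\section{The eigenvectors of $H(g)$ and their relation to $\cI(g)$}

Throughout, $g\in\tilde\Pi$ and $E\in\R$. The only operator theory we need is contained in the following lemma, whose proof is in Appendix~A.

\begin{lem}\label{sa}
The operator $H(g)$ is essentially self-adjoint on $D(g_0,g_1)$. Its closure is bounded below and has compact resolvent.
\end{lem}

The reflection $x\to\omega_1-x$ maps $D(g_0,g_1)$ onto $D(g_1,g_0)$ and permutes the four terms of the potential. It therefore gives a unitary equivalence
\begin{gather}\label{mirror}
H(g)\simeq H(\check g),\qquad\check g\equiv(g_1,g_0,g_3,g_2).
\end{gather}

Define $\kappa>0$ and $k\in(0,1)$ by $\kappa^2=\wp(\omega_1)-\wp(\omega_2)$ and $\kappa^2k^2=\wp(\omega_3)-\wp(\omega_2)$. Let $\sn,\cn,\dn$ be the Jacobi functions with modulus $k$ and argument $u=\kappa x$. The variable $z\equiv\sn^2$ increases from $0$ to $1$ on $[0,\omega_1]$ and is even about both endpoints. We have $\wp(x+\omega_t)=\wp(\omega_2)+\kappa^2U_t$, where
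\[
U_0=\frac1{\sn^2},\qquad U_1=\frac{\dn^2}{\cn^2},\qquad U_2=k^2\sn^2,\qquad U_3=\frac{k^2\cn^2}{\dn^2}.
\]
The logarithmic $u$-derivatives $\ell_0,\ell_1,\ell_3$ of $\sn,\cn,\dn$ satisfy $d\ell_t/du=U_2-U_t$ and
\begin{gather*}
\ell_0^2=U_0+U_2-1-k^2,\qquad\ell_1^2=U_1+U_2-1,\qquad\ell_3^2=U_3+U_2-k^2,\\
\ell_0\ell_1=U_2-1,\qquad\ell_0\ell_3=U_2-k^2,\qquad\ell_1\ell_3=U_2.
\end{gather*}
For $F=\sn^\lambda\cn^\mu\dn^\nu$ it follows that
\begin{align}
F_{uu}/F={}&\lambda(\lambda-1)U_0+\mu(\mu-1)U_1+\nu(\nu-1)U_3\nonumber\\
&+(\lambda+\mu+\nu)(\lambda+\mu+\nu+1)U_2-(\lambda+\mu)^2-k^2(\lambda+\nu)^2.\label{F}
\end{align}

We apply this to the functions
\[
\phi_n(g;x)\equiv\sn^{g_0+2n}\cn^{g_1}\dn^{g_3}=z^n\phi_0(g;x),\qquad n\ge0,
\]
which belong to $D(g_0,g_1)=\phi_0\cD$. Put $a_j\equiv1+(c_0+c_j)/2$ for $j=1,2,3$, so that
\[
a_1=s_g,\qquad a_2=g_0'+1/2,\qquad a_3=g_0+1/2>0.
\]
Then \eqref{F} gives
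\begin{gather}\label{tri}
\frac1{4\kappa^2}(H(g)-E)\phi_n=-A_n\phi_{n-1}+B_n\phi_n-C_n\phi_{n+1},
\end{gather}
with
\begin{gather*}
A_n=n(n-1+a_3),\qquad C_n=k^2(n+a_1)(n+a_2),\\
4B_n=(2n+g_0+g_1)^2+k^2(2n+g_0+g_3)^2+\kappa^{-2}\Big(\wp(\omega_2)\sum_tg_t(g_t-1)-E\Big).
\end{gather*}
Since $A_0=0$, no $\phi_{-1}$ occurs. Now define polynomials $P_n(E)$ by
\begin{gather}\label{P}
P_{n+1}=B_nP_n-A_nC_{n-1}P_{n-1},\qquad P_0=1,\quad P_{-1}=0.
\end{gather}
The coefficients of this recurrence depend on $g$ only through
\begin{gather*}
A_nC_{n-1}=k^2n\prod_{j=1}^3(n-1+a_j),\qquad g_0+g_3=1+c_0,\\
g_0+g_1=1+\frac12\sum_{j=0}^3c_j,\qquad\sum_tg_t(g_t-1)=\frac12\sum_{j=0}^3c_j^2-1.
\end{gather*}
This exhibits Valent's symmetry:
\begin{gather}\label{sym}
P_n(E)\ \text{is invariant under all permutations of}\ c_1,c_2,c_3.
\end{gather}

After conjugation by $\phi_0$, the operator in \eqref{tri} is a second order differential operator in $z$. Its action on the powers $z^n$ identifies it as $-z^{-1}A_\theta+B_\theta-zC_\theta$, where $\theta=z\,d/dz$ replaces $n$. This is Heun's operator. Its coefficients are polynomials, and the leading one is $-z(1-z)(1-k^2z)$. It annihilates a series $\sum f_nz^n$ when $A_{n+1}f_{n+1}=B_nf_n-C_{n-1}f_{n-1}$, with $f_{-1}=0$. Writing $(a)_n=a(a+1)\cdots(a+n-1)$, we have $A_1\cdots A_n=n!\,(a_3)_n$, so the solution with $f_0=1$ is
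\begin{gather}\label{f}
f_g(z)\equiv\sum_{n=0}^\infty\frac{P_n(E)}{n!\,(a_3)_n}z^n.
\end{gather}
A formal power series solution at a regular singular point converges up to the nearest other singular point \cite[Chapter 4]{CL}. Thus \eqref{f} converges for $|z|<1$, and
\[
\psi_g(x)\equiv\phi_0(g;x)f_g(z(x))
\]
solves the differential equation $H(g)\psi=E\psi$ on $(0,\omega_1)$. It remains to decide when this solution is an eigenvector.

\begin{theor}\label{crit}
Let $g\in\tilde\Pi$. A real number $E$ belongs to $\sigma(H(g))$ if and only if
\begin{gather}\label{root}
\limsup_{n\to\infty}\big|P_n(E)/n!^2\big|^{1/n}<1.
\end{gather}
In that case the eigenspace is spanned by $\psi_g$, and $\psi_g\in D(g_0,g_1)$.
\end{theor}

\begin{proof}
Since $a_3>0$, we have $((a_3)_n/n!)^{1/n}\to1$. Hence \eqref{root} says that $f_g$ has radius of convergence greater than $1$. If this holds, then $f_g(z(\cdot))\in\cD$, so $\psi_g$ lies in $D(g_0,g_1)$ and is an eigenvector.

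Conversely, let $E\in\sigma(H(g))$. By Lemma~\ref{sa} there is an eigenvector $\psi$. It solves the differential equation on $(0,\omega_1)$ weakly, hence classically. Let $\chi$ be a smooth real function equal to $1$ near $0$ and to $0$ near $\omega_1$. Then $\chi\psi_g\in D(g_0,g_1)$, and therefore
\[
0=\int_0^{\omega_1}\psi\,(H(g)-E)(\chi\psi_g)\,dx
=-\int_0^{\omega_1}\psi\,(\chi''\psi_g+2\chi'\psi_g')\,dx
=\int_0^{\omega_1}\chi'\,(\psi'\psi_g-\psi\psi_g')\,dx.
\]
The Wronskian is constant and $\int\chi'=-1$, so $\psi$ is a multiple of $\psi_g$.

By \eqref{mirror}, the same argument shows that $\psi(x)$ is a multiple of $\psi_{\check g}(\omega_1-x)$. The reflection turns $\sn$ into $\cn/\dn$, and turns $\cn$ and $\dn$ into constant multiples of $\sn/\dn$ and $1/\dn$. Thus, for some constant $b\ne0$,
\begin{gather}\label{at1}
f_g(z)=b\,(1-k^2z)^{-s_g}f_{\check g}\Big(\frac{1-z}{1-k^2z}\Big),\qquad0<z<1.
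\end{gather}
The right-hand side is holomorphic at $z=1$. All other points of the unit circle are ordinary points of the differential equation. So $f_g$ has no singularity on that circle, and its radius of convergence exceeds $1$.
\end{proof}

The spectrum thus consists of simple eigenvalues $E_0(g)<E_1(g)<\cdots$. The vectors $e_m(g)\equiv\psi_g/\|\psi_g\|$, taken at $E=E_m(g)$, form an orthonormal basis and are positive for small $x>0$.

We turn to the kernel \eqref{Psi}. The function $R(x)$ is a constant multiple of $\vartheta_4(rx)$ with nome $e^{-r\alpha}$. On $(0,\omega_1)$, the quotients of $|R(x+\omega_2)|$, $|R(x+\omega_3)|$ and $R(x+\omega_1)$ by $R(x)$ are therefore positive multiples of $\sn$, $\cn$ and $\dn$. Hence $w(g;x)^{1/2}$ is a positive multiple of $R(x)^{2s_g}\phi_0(g;x)$. The addition formula for $\vartheta_4$ reads
\[
R(0)^2R(x+y)R(x-y)=R(x)^2R(y)^2\big(1-k^2z(x)z(y)\big).
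\]
So the powers of $R$ cancel in \eqref{Psi}, and for a constant $N>0$ we get
\begin{gather}\label{bin}
\Psi(g;x,y)=N\frac{\phi_0(g;x)\phi_0(g';y)}{(1-k^2z(x)z(y))^{a_1}}
=N\sum_{n=0}^\infty\frac{k^{2n}(a_1)_n}{n!}\phi_n(g;x)\phi_n(g';y).
\end{gather}
Since $k<1$ and $0\le z\le1$, the binomial series converges uniformly. For $g\in\Pi_r$ both functions $\phi_0$ are in $\cH$, so \eqref{bin} converges in $L^2$ and $\cI(g)$ is Hilbert--Schmidt.

\begin{theor}\label{thmsvd}
Let $g\in\Pi_r$. Then $E_m(g)=E_m(g')$ for all $m$, and \eqref{svd} holds.
\end{theor}

\begin{proof}
By \eqref{sym}, the couplings $g$ and $g'$ have the same polynomials $P_n$. Theorem~\ref{crit} then gives the first assertion.

Fix $E=E_m(g)$ and put $M_n\equiv(\phi_n(g'),\psi_{g'})$. Passing from $g$ to $g'$ preserves $B_n$ and $A_nC_{n-1}$, and interchanges $a_2$ and $a_3$. We write \eqref{tri} for $g'$, marking its coefficients by primes, and take the inner product with the eigenvector $\psi_{g'}$. This gives
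\[
C_n'M_{n+1}=B_nM_n-A_n'M_{n-1}.
\]
Thus $C_0'\cdots C_{n-1}'M_n$ obeys the recurrence in \eqref{P}, with initial value $M_0$. In other words,
\begin{gather}\label{mom}
k^{2n}(a_1)_n(a_3)_nM_n=M_0P_n(E).
\end{gather}
Combining this with \eqref{bin} and \eqref{f}, we find
\[
\cI(g)\psi_{g'}=NM_0\sum_{n=0}^\infty\frac{P_n(E)}{n!\,(a_3)_n}\phi_n(g)=NM_0\,\psi_g.
\]
The series $f_{g'}$ converges uniformly on $[0,1]$, so \eqref{mom} also yields
\begin{gather}\label{norm}
\|\psi_{g'}\|^2=\sum_{n=0}^\infty\frac{P_n(E)}{n!\,(a_2)_n}M_n
=\sum_{n=0}^\infty\frac{M_0\,P_n(E)^2}{k^{2n}\,n!\,(a_1)_n(a_2)_n(a_3)_n}.
\end{gather}
On $\Pi_r$ all three $a_j$ are positive, and hence $M_0>0$. We have shown that $\cI(g)e_m(g')=\mu_me_m(g)$ with $\mu_m>0$. Since the $e_m(g')$ form an orthonormal basis and $\cI(g)$ is Hilbert--Schmidt, \eqref{svd} follows.
\end{proof}

In particular, $\cI(g)$ is injective with dense range, and the $e_m(g)$ diagonalize $\cI(g)\cI(g)^*$.

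The regularity properties listed in \cite[Theorem 2.4]{R} can also be read off, and they hold on all of $\tilde\Pi$. Indeed, $d_m\equiv w^{-1/2}e_m$ is a positive multiple of $R(x)^{-2s_g}f_g(z(x))$. It is therefore even, $2\omega_1$-periodic and analytic near the real axis. We have $d_m(0)>0$, and $d_m(\omega_1)\ne0$ by \eqref{at1}. Finally, $d_m$ continues analytically to the strip $|\operatorname{Im}x|<\alpha/2$, because there $R$ has no zeros and the differential equation for $f_g(z(x))$ has only real singular points.

The last theorem of this section goes beyond \cite{R} and is not used elsewhere in the paper. It is derived in Appendix~A from the positivity of the coefficients in \eqref{bin}.

\begin{theor}\label{order}
For every $g\in\Pi_r$ one has $\mu_0>\mu_1>\mu_2>\cdots$.
\end{theor}

\section{The $S_4$ symmetry}

We first recall how the group arises in \cite{R}. By \eqref{c}, the maps $g_2\to1-g_2$, $g_3\to1-g_3$ and $g\to g'$ act on the indices of $c$ as the transpositions $(12)$, $(03)$ and $(23)$. These generate $S_4$, and the mirror map $g\to\check g$ is the element $(01)(23)$. The six inequalities defining $\Pi_G$ read $c_i+c_j>-2$ for $i<j$, so $\Pi_G$ is invariant. As $\Pi_G\subset\tilde\Pi$, the next theorem contains \eqref{S4}.

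\begin{theor}
Let $\tau\in S_4$, and suppose that $g$ and $\hat g=\tau g$ both belong to $\tilde\Pi$. Then $\sigma(H(\hat g))=\sigma(H(g))$.
\end{theor}

\begin{proof}
The transposition $(03)$ changes neither the potential nor the domain. The permutation $(01)(23)$ gives the unitary equivalence \eqref{mirror}. Both preserve $\tilde\Pi$, and together they act transitively on the four indices. Applying them to $\hat g$, we may assume that $\hat c$ arises from $c$ by a permutation of $c_1,c_2,c_3$. By \eqref{sym}, the condition \eqref{root} is then the same for $g$ and $\hat g$.
\end{proof}

\section{Two special cases}

For $g=g'=(0,0,1,1)$ the potential vanishes, and $E=0$ is an eigenvalue with $\psi_g=1$. Here $(a_1,a_2,a_3)=(1,\frac12,\frac12)$ and $B_n=n^2+k^2(n+\frac12)^2$, so \eqref{P} is solved by $P_n(0)=k^{2n}(\frac12)_n^2$. The limit in \eqref{root} equals $k^2$, and $f_g(z)=(1-k^2z)^{-1/2}=1/\phi_0$, as it must be. Since $M_0=\pi/2\kappa$, formula \eqref{norm} becomes the familiar series for the complete elliptic integral,
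\[
\kappa\omega_1=\frac\pi2\sum_{n=0}^\infty\frac{(\frac12)_n^2}{n!^2}k^{2n}.
\]

For $g=(1,1,0,1)$, an example from \cite[Section 4]{R}, the potential vanishes again and $\psi_g$ is a multiple of $\sin(2m+2)rx$. The coupling $g'=\frac12(3,1,1,1)$ has a singular potential and the same eigenvalues $(2m+2)^2r^2$. By \eqref{f}, we obtain $f_{g'}$ by expanding $\psi_g/(\sn\cn\dn)$ in powers of $z$ and multiplying the $n$th coefficient by $(\frac32)_n/(2)_n$.

\appendix
\section{Proofs of Lemma \ref{sa} and Theorem \ref{order}}

\begin{proof}[Proof of Lemma \ref{sa}]
As in \cite[Theorem 2.5]{R}, we compare $H(g)$ with the trigonometric operator
\[
H_0\equiv-\frac{d^2}{dx^2}+\frac{r^2g_0(g_0-1)}{\sin^2rx}+\frac{r^2g_1(g_1-1)}{\cos^2rx}.
\]
The poles of the two potentials at $0$ and $\omega_1$ cancel, so $H(g)-H_0$ is multiplication by a bounded real function. It therefore suffices to prove the lemma for $H_0$.

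With $\rho\equiv(\sin rx)^{g_0}(\cos rx)^{g_1}\in\cH$ and $d\in\cD$, we have
\[
H_0(\rho d)=\rho\,\big[-\rho^{-2}(\rho^2d')'+r^2(g_0+g_1)^2d\big].
\]
Since $d'$ vanishes at least linearly at both endpoints, the bracket is bounded and $\rho^2d'$ tends to $0$ there. Hence $H_0$ maps $D(g_0,g_1)$ into $\cH$, and integration by parts shows that it is symmetric.

The functions $v_n\equiv\rho\sin^{2n}rx$, $n\ge0$, belong to $D(g_0,g_1)$ and span a dense subspace of $\cH$ by Weierstrass' theorem. They satisfy
\[
H_0v_n=r^2(g_0+g_1+2n)^2v_n-4r^2A_nv_{n-1}.
\]
As $H_0$ is symmetric and triangular on the $v_n$, the Gram--Schmidt process yields an orthonormal basis of eigenvectors in $D(g_0,g_1)$. The eigenvalues $r^2(g_0+g_1+2n)^2$ tend to $+\infty$, and all three assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
Call a kernel $L$ on a compact interval strictly totally positive if $\det[L(x_i,y_j)]>0$ for all $p\ge1$ and all interior points $x_1<\dots<x_p$ and $y_1<\dots<y_p$. We use Kellogg's theorem \cite{K}, see also \cite{P}. It states that if such a kernel is continuous and symmetric, then the nonzero eigenvalues of its integral operator are simple and positive, say $\lambda_0>\lambda_1>\cdots$, and the eigenfunction for $\lambda_j$ has exactly $j$ interior zeros.

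The kernel $S(x,y)\equiv(1-k^2z(x)z(y))^{-a_1}$ is a power series in $z(x)z(y)$ with positive coefficients. The generalized Vandermonde determinants $\det[z_i^{n_j}]$ are positive for $0<z_1<\dots<z_p$ and $n_1<\dots<n_p$. By the Cauchy--Binet formula, $S$ is strictly totally positive. By the integral form of that formula, so is the continuous symmetric kernel
\[
L(x,y)\equiv N^2\int_0^{\omega_1}S(x,v)S(v,y)\,\phi_0(g';v)^2\,dv.
\]
Now divide functions in $\cH$ by $\phi_0(g;x)$ and use $\int_0^x\phi_0(g;v)^2dv$ as a new variable. This unitary map turns $\cI(g)\cI(g)^*$ into the integral operator with kernel $L$ on a compact interval. By Kellogg's theorem the $\mu_m$ are distinct, and an eigenvector with more zeros has a smaller $\mu_m$.

It remains to see that $e_{m+1}$ has more zeros in $(0,\omega_1)$ than $e_m$, which is Sturm's argument. The Wronskian $W\equiv e_m'e_{m+1}-e_me_{m+1}'$ equals $\phi_0^2\,dz/dx$ times a bounded function, so it tends to $0$ at $0$ and at $\omega_1$. The zeros of $e_m$ cut $(0,\omega_1)$ into open intervals. Suppose that $e_{m+1}$ has no zero in one of them, and choose signs so that both functions are positive there. Then $W\ge0$ at its left end and $W\le0$ at its right end. This contradicts $W'=(E_{m+1}-E_m)e_me_{m+1}>0$. So each of these intervals contains a zero of $e_{m+1}$.
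\end{proof}

\end{document}
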